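\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\one}{{\bm 1}}
\newcommand{\unit}{{\bm e}}

\begin{document}

\title{Damped cuts and the approximate core for public goods\\ with concave utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to divide a budget among divisible public goods when agents have arbitrary nonnegative, nondecreasing, concave utilities. An allocation is in the $\alpha$-core if no coalition can use its own share of the budget to multiply the utility of each of its members by more than $\alpha$. The best factor previously known to be attainable in polynomial time is $e/(e-1)\approx1.582$. We give a deterministic algorithm that attains $1.04+\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$, using only evaluations of the utilities. Under the PCP-for-PPAD conjecture, some constant factor above one is known to be PPAD-hard. Our algorithm rests on a family of linear inequalities in the allocation and the personalized prices, which we call damped cuts. Whenever an agent can afford a large improvement, she supplies such a cut, and a duality argument shows that all cuts of all agents can be satisfied at once. The same factor is obtained for the robust core with nonmonotone concave utilities, where the previous bound for $n$ agents was $2-1/n$.
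\end{abstract}

\section{Introduction}

Suppose that $n$ agents own shares $B_1,\ldots,B_n>0$ of a unit budget, to be spent on $m$ divisible public goods. An allocation is a vector $x\in\R^m_+$ whose coordinates sum to at most one, and agent $i$ derives utility $u_i(x)\ge0$ from it. The utilities are concave and nondecreasing. They need not be smooth, separable, or homogeneous.

The standard fairness requirement in this setting is membership in the \emph{core}. For $\alpha\ge1$, a nonempty coalition $S$ is said to \emph{$\alpha$-block} $x$ if there is an allocation $z$ of total cost at most $\sum_{i\in S}B_i$ such that $u_i(z)>\alpha u_i(x)$ for every $i\in S$. The \emph{$\alpha$-core} consists of the allocations that no coalition $\alpha$-blocks. For continuous utilities the $1$-core is nonempty, by the fixed point argument of \cite{Foley1970} for Lindahl equilibria. Our question is how small $\alpha$ can be made by an efficient algorithm.

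The computational problem was raised by \cite{FGM2016}. They showed that for concave utilities that are homogeneous of degree one, a core allocation is obtained by maximizing the logarithmic Nash welfare $\sum_iB_i\log u_i(x)$, as in \cite{EG1959}, and they asked what can be done more generally. Further tractable classes appear in their paper and in \cite{KP2025}; see also \cite{TZ2025}. For general concave utilities, \cite{MSWW2022} proved that the Nash optimum lies in the $2$-core. Very recently, \cite{PV2026} lowered the factor to $e/(e-1)\approx1.582$ by spending the budget in stages and solving a Nash bargaining problem at each stage. They showed that the factors $2$ and $e/(e-1)$ are asymptotically tight for the respective algorithms. They also proved that, under the PCP-for-PPAD conjecture, there is a constant $\alpha_0>1$ for which finding an allocation in the $\alpha_0$-core is PPAD-hard.

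Our main result is that \emph{an allocation in the $(1.04+\varepsilon)$-core can be found in polynomial time for all nonnegative, nondecreasing, concave utilities}. The gain that a coalition can secure for all of its members thus drops from about $58$ percent to about $4$ percent. The algorithm is deterministic, allows unequal budget shares, and depends polynomially on $\log(1/\varepsilon)$. We do not determine the exact threshold of tractability, which under the above conjecture lies between $\alpha_0$ and $1.04$.

The method is as follows. Membership in the $\alpha$-core can be certified by personalized prices at which no agent can afford an improvement by a factor greater than $\alpha$. The pairs of allocations and prices with this property do not form a convex set in general. However, if an agent can afford such an improvement $y$, there are two remedies: raise her price for $y$, or raise her utility. A \emph{damped cut} is a linear inequality that asks for a weighted combination of the two. For linear utilities, equal weights work, and the resulting inequalities follow from the first-order condition for the Nash optimum. For general utilities we let the weight depend on the elasticity of the agent's utility at the current allocation. We prove that with a suitable choice of weights the cuts never contradict one another. This reduces to a single inequality in three real variables, which involves neither the utilities nor $n$ and $m$.

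Once the cuts are known to be consistent, the ellipsoid method must reach a point at which no agent supplies one. Running the ellipsoid method with a routine that either succeeds or cuts is a familiar device in approximation algorithms; see \cite{CFLP2000}. Cutting planes have also long been used to find equilibrium prices in economies satisfying conditions such as gross substitutability; see \cite{NP1992}. There the cuts are consistent because an exact equilibrium satisfies them. Our proof of consistency makes no reference to an equilibrium and uses only the minimax theorem.

Finally, a reduction of \cite{PV2026} carries the result over to their \emph{robust core} for concave utilities that need not be monotone. There it improves their factor $2-1/n$ to $1.04+\varepsilon$.

\paragraph{Paper outline.}
Section~\ref{S_cuts} introduces damped cuts and states that they are consistent. Section~\ref{S_duality} proves this by duality and shows how much room is left for tuning the weights. Section~\ref{S_finding} contains the algorithm and the main theorem. Section~\ref{S_robust} treats nonmonotone utilities, and Section~\ref{S_summary} lists what remains open. Appendix~\ref{app_oracles} implements the two subroutines of the algorithm from utility evaluations.

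\paragraph{Notation.}
For $x\in\R^m_+$ we write $|x|=\sum_jx_j$. The set of allocations is $\Xcal=\{x\in\R^m_+\colon|x|\le1\}$. Inequalities between vectors hold coordinatewise, $\one$ is the all-ones vector, $\unit_j$ is the $j$th unit vector, and $t^+=\max(t,0)$. We put $B(S)=\sum_{i\in S}B_i$, so that $B(\{1,\ldots,n\})=1$. A \emph{price system} is a tuple $p=(p_1,\ldots,p_n)$ of vectors in $\R^m_+$ with $\sum_ip_i\le\one$, and $\Pcal$ is the set of price systems. Except in Section~\ref{S_robust}, each $u_i\colon\Xcal\to[0,\infty)$ is concave and nondecreasing. We repeatedly use the consequence
\begin{equation}\label{eq_scaling}
u_i(tz)\ge t\,u_i(z),\qquad z\in\Xcal,\ t\in[0,1].
\end{equation}
An agent with constant utility never belongs to a blocking coalition, so a utility that vanishes identically may be replaced by the constant one. By \eqref{eq_scaling} and monotonicity we may therefore assume that $u_i(x)>0$ whenever all coordinates of $x$ are positive. Decimals in the proofs are exact.

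\section{Damped cuts}\label{S_cuts}

Fix a factor $\alpha\ge1$ and a function $\tau\colon[0,1]\to(0,\infty)$, called the \emph{damping}. A \emph{majorant} of $u_i$ is a pair $(c,g)\in\R_+\times\R^m_+$ such that $u_i(z)\le c+g\cdot z$ for all $z\in\Xcal$. The paper is built around the following inequalities.

\begin{definition}\label{D_cut}
Let $(c,g)$ be a majorant of $u_i$, let $V>0$ satisfy $V\ge c$, and let $y\in\Xcal$ satisfy $u_i(y)\ge\alpha V$. Put $s=1-c/V\in[0,1]$. The associated \emph{damped cut} (or just \emph{cut}) of agent $i$ is the linear inequality
\begin{equation}\label{eq_cut}
\frac{p_i\cdot y}{B_i}+\frac{c+g\cdot x-V}{\tau(s)\,V}\ \ge\ 1
\end{equation}
in the unknowns $(x,p)$.
\end{definition}

To interpret this, let $(c,g)$ be a tangent plane to $u_i$ at an allocation $x_0$, and let $V=u_i(x_0)$. Then $g/V$ is a supergradient of $\log u_i$ at $x_0$, and $s=g\cdot x_0/V$ is the elasticity of $u_i$ along the ray through $x_0$. At $x=x_0$ the cut says that the improvement $y$ costs agent $i$ at least her whole budget. Elsewhere it allows $y$ to be cheaper, to the extent that $x$ is better than $x_0$ according to the tangent plane.

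\begin{example}\label{ex_linear}
Let $u_i(z)=v_i\cdot z$ be linear, and let $x^*$ maximize $\sum_iB_i\log u_i$ over $\Xcal$. The first-order condition is
\[
\sum_iB_i\frac{u_i(z)}{u_i(x^*)}\le1,\qquad z\in\Xcal,
\]
which says that the vectors $p_i^*=B_iv_i/u_i(x^*)$ form a price system. Take $\alpha=1$ and $\tau\equiv1$. At $(x^*,p^*)$ the left-hand side of \eqref{eq_cut} is at least $V/u_i(x^*)+u_i(x^*)/V-1\ge1$. Thus the Nash optimum and its prices satisfy every cut.
\end{example}

Prices are linked to the core by the classical argument of \cite{Foley1970}, which we record in the form needed later.

\begin{lemma}\label{L_prices}
Let $(x,p)\in\Xcal\times\Pcal$ and $\beta\ge1$. Suppose that for each $i$ we have $u_i(z)\le\beta u_i(x)$ for all $z\in\Xcal$ with $p_i\cdot z\le B_i$. Then $x$ is in the $\beta$-core.
\end{lemma}

\begin{proof}
If $S$ is nonempty and $|z|\le B(S)$, then $\sum_{i\in S}p_i\cdot z\le|z|\le B(S)$. Some $i\in S$ therefore has $p_i\cdot z\le B_i$, and hence $u_i(z)\le\beta u_i(x)$.
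\end{proof}

The next theorem extends the consistency seen in Example~\ref{ex_linear} to all concave utilities. It uses the parameters
\begin{equation}\label{eq_parameters}
\alpha=1.04,\qquad
\tau(s)=\begin{cases}0.16+0.9\,s,&0\le s\le0.2,\\ 0.255+0.425\,s,&0.2\le s\le1.\end{cases}
\end{equation}
Thus $\tau$ interpolates linearly between $\tau(0)=0.16$, $\tau(0.2)=0.34$, and $\tau(1)=0.68$.

\begin{theorem}\label{T_consistent}
With the parameters \eqref{eq_parameters}, there is a pair $(x^*,p^*)\in\Xcal\times\Pcal$ that satisfies every cut of every agent.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{T_duality} and Proposition~\ref{P_admissible} below.
\end{proof}

The algorithm in Section~\ref{S_finding} uses only the statement of Theorem~\ref{T_consistent}, so the next section may be postponed on a first reading.

\section{Duality and admissible damping}\label{S_duality}

We return to a general factor $\alpha$ and damping $\tau$. Consistency of the cuts follows from a condition on these two objects alone.

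\begin{definition}
The damping $\tau$ is \emph{$\alpha$-admissible} if, for every finite family of weights $\nu_k\ge0$, levels $V_k>0$, and numbers $s_k\in[0,1]$,
\begin{equation}\label{eq_admissible}
\Biggl(\sum_k\nu_k\Bigl(1+\frac{s_k}{\tau(s_k)}\Bigr)\Biggr)^2
\le4\sum_{k,l}\frac{\nu_k\nu_l}{\tau(s_k)}\Bigl(\alpha\frac{V_l}{V_k}-1+s_k\Bigr)^+.
\end{equation}
\end{definition}

\begin{theorem}\label{T_duality}
If $\tau$ is $\alpha$-admissible, then some pair in $\Xcal\times\Pcal$ satisfies every cut of every agent.
\end{theorem}

\begin{proof}
Since $\Xcal\times\Pcal$ is compact, it suffices to treat finitely many cuts. Let those of agent $i$ be indexed by $k\in K_i$, with data $c_k,g_k,V_k,y_k,s_k$. Because $V_k-c_k=s_kV_k$, the cut $k\in K_i$ can be written as
\begin{equation}\label{eq_cut2}
p_i\cdot y_k+B_i\frac{g_k\cdot x}{\tau(s_k)V_k}\ \ge\ B_i\Bigl(1+\frac{s_k}{\tau(s_k)}\Bigr).
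\end{equation}
By the minimax theorem, these inequalities have a common solution in the polytope $\Xcal\times\Pcal$ as soon as each nonnegative combination of them has a solution there. So fix weights $\nu_k\ge0$ and define
\[
Y_i=\sum_{k\in K_i}\nu_ky_k,\qquad
G_i=\sum_{k\in K_i}\frac{\nu_kg_k}{\tau(s_k)V_k},\qquad
\Gamma_i=\sum_{k\in K_i}\nu_k\Bigl(1+\frac{s_k}{\tau(s_k)}\Bigr).
\]
The corresponding combination of \eqref{eq_cut2} is
\begin{equation}\label{eq_combination}
\sum_ip_i\cdot Y_i+\sum_iB_iG_i\cdot x\ \ge\ \sum_iB_i\Gamma_i.
\end{equation}
The vectors $Y_i$ and $G_i$ are nonnegative. The maximum of the left-hand side over $\Xcal\times\Pcal$ is therefore $A+C$, where
\[
A=\sum_j\max_iY_{ij},\qquad C=\max_j\sum_iB_iG_{ij}.
\]
Nonnegativity also gives
\begin{equation}\label{eq_AC}
\sum_iB_i\,G_i\cdot Y_i\le\sum_j\Bigl(\max_iY_{ij}\Bigr)\sum_iB_iG_{ij}\le AC.
\end{equation}

Now take two cuts $k,l\in K_i$ of the same agent. The majorant property yields $g_k\cdot y_l\ge u_i(y_l)-c_k\ge\alpha V_l-(1-s_k)V_k$, and we also have $g_k\cdot y_l\ge0$. Hence
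\[
\frac{g_k\cdot y_l}{V_k}\ge\Bigl(\alpha\frac{V_l}{V_k}-1+s_k\Bigr)^+,
\]
and \eqref{eq_admissible} gives $\Gamma_i^2\le4\,G_i\cdot Y_i$. Using Jensen's inequality and then \eqref{eq_AC}, we obtain
\[
\sum_iB_i\Gamma_i\le2\sum_iB_i\sqrt{G_i\cdot Y_i}\le2\sqrt{AC}\le A+C.
\]
Thus \eqref{eq_combination} has a solution in $\Xcal\times\Pcal$.
\end{proof}

Even a constant damping gives a factor well below $e/(e-1)$.

\begin{example}
The damping $\tau\equiv1/2$ is $9/8$-admissible. Normalize the weights so that $\sum_k\nu_k=1$, and put $\bar s=\sum_k\nu_ks_k\in[0,1]$. By Cauchy--Schwarz, $\sum_{k,l}\nu_k\nu_lV_l/V_k\ge1$. Dropping the positive parts, we find that the right-hand side of \eqref{eq_admissible} is at least $8(9/8-1+\bar s)=1+8\bar s$. The left-hand side is $(1+2\bar s)^2\le1+8\bar s$.
\end{example}

To do better we let the damping vary and make use of the positive parts.

\begin{proposition}\label{P_admissible}
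For the parameters \eqref{eq_parameters}, all $a,b\in[0,1]$, and all $\rho>0$,
\begin{equation}\label{eq_pair}
2\tau(b)\,(\alpha\rho-1+a)^++2\tau(a)\,(\alpha/\rho-1+b)^+\ \ge\ (\tau(a)+a)(\tau(b)+b).
\end{equation}
Consequently, $\tau$ is $1.04$-admissible.
\end{proposition}

\begin{proof}
For the last statement, apply \eqref{eq_pair} with $a=s_k$, $b=s_l$, and $\rho=V_l/V_k$. Multiplying by $\nu_k\nu_l/(\tau(s_k)\tau(s_l))$ and summing over $k$ and $l$ gives \eqref{eq_admissible}.

Inequality \eqref{eq_pair} is unchanged when $(a,b,\rho)$ is replaced by $(b,a,1/\rho)$, so we may assume $a\le b$. Fix $\rho$ and drop the second positive part. It suffices to show that
\[
F(a,b)=2\tau(b)\,(\alpha\rho-1+a)^++2\tau(a)\,(\alpha/\rho-1+b)-(\tau(a)+a)(\tau(b)+b)
\]
is nonnegative. For fixed $a$, this function is affine in $b$ on each of the intervals $[0,0.2]$ and $[0.2,1]$. Its minimum over $b\in[a,1]$ is thus attained at $b=a$, at $b=0.2\ge a$, or at $b=1$.

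We use two lower bounds on $F$. For any $\eta\in[0,\tau(b)]$ and real $t$ we have $\tau(b)t^+\ge\eta t$. Together with $\eta\rho+\tau(a)/\rho\ge2\sqrt{\eta\tau(a)}$, this gives
\[
F(a,b)\ge4\alpha\sqrt{\eta\tau(a)}-2\eta(1-a)-2\tau(a)(1-b)-(\tau(a)+a)(\tau(b)+b).
\]
The choice $\eta=\tau(b)$ yields $F(a,b)\ge I(a,b)$, where
\[
I(a,b)=4.16\sqrt{\tau(a)\tau(b)}-2\tau(a)-2\tau(b)-(\tau(a)-a)(\tau(b)-b).
\]
For fixed $b$, the function $I$ is concave in $a$ on each of the two intervals. For $a<1$, the choice $\eta=\eta(a)=\alpha^2\tau(a)/(1-a)^2$ is allowed whenever $\eta(a)\le\tau(b)$. It yields $(1-a)F(a,b)\ge J(a,b)$, where
\[
J(a,b)=2\tau(a)\bigl(1.0816-(1-a)(1-b)\bigr)-(1-a)(\tau(a)+a)(\tau(b)+b).
\]
Note that $\eta(a)$ increases with $a$.

\smallskip\noindent
\emph{Case $b=a$.} The function $I(a,a)=0.16\,\tau(a)-(\tau(a)-a)^2$ is concave on each of the two intervals. Its values at $a=0$, $0.2$, and $1$ are $0$, $0.0348$, and $0.0064$, so it is nonnegative.

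\smallskip\noindent
\emph{Case $b=0.2$ and $a\le0.2$.} Since $\tau(0.1)=0.25$,
\[
I(0.1,0.2)=4.16\sqrt{0.085}-1.201>4.16\cdot0.29-1.201>0.
\]
As $I(0.2,0.2)>0$, concavity settles $a\in[0.1,0.2]$. For $a\le0.1$ we have $\eta(a)\le0.2704/0.81<0.34=\tau(b)$, and
\[
J(a,0.2)=0.003712-0.17672\,a+2.466\,a^2.
\]
This quadratic is positive because $0.17672^2<0.032<4\cdot0.003712\cdot2.466$.

\smallskip\noindent
\emph{Case $b=1$.} Here
\[
I(0.2,1)=4.16\sqrt{0.2312}-1.9952>4.16\cdot0.48-1.9952>0.
\]
As $I(1,1)>0$, concavity settles $a\in[0.2,1]$. For $a\le0.2$ we have $\eta(a)\le0.5746<0.68=\tau(b)$, and
\[
J(a,1)=0.077312-0.97632\,a+3.192\,a^2.
\]
This quadratic is positive because $0.97632^2<0.96<4\cdot0.077312\cdot3.192$.
\end{proof}

\begin{remark}\label{R_limit}
We do not claim that \eqref{eq_parameters} is the best choice, but no damping is $\alpha$-admissible for $\alpha\le1.025$. Since admissibility is preserved when $\alpha$ increases, it is enough to consider $\alpha=1.025$. Suppose $\tau$ were admissible, and put $\lambda=0.1/\tau(0.1)$ and $\mu=1/\tau(1)$. Applying \eqref{eq_admissible} to one-point families gives $(1+\lambda)^2\le5\lambda$ and $(1+\mu)^2\le4.1\mu$, so $\lambda>0.38$ and $\mu<1.38$. The two-point family with unit weights and $(V,s)$ equal to $(\alpha/0.9,\,0.1)$ and $(1,1)$ gives
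\[
(2+\lambda+\mu)^2\le5\lambda+4(\alpha+\alpha^2/0.9)\mu\le5\lambda+8.77\mu.
\]
Since $t^2\ge7.5t-3.75^2$ for all $t$, it follows that $0.9375+2.5\lambda\le1.27\mu$. The left-hand side exceeds $1.88$ and the right-hand side is below $1.76$, a contradiction.
\end{remark}

\section{Finding an allocation in the approximate core}\label{S_finding}

From now on $\alpha$ and $\tau$ are given by \eqref{eq_parameters}, and the budget shares are rational. The utilities are accessed through \emph{evaluation oracles}. Given a rational $z\in\Xcal$ with positive coordinates and an integer $k\ge1$, the oracle for $u_i$ returns a rational approximation of $u_i(z)$ with relative error at most $2^{-k}$. As usual, the encoding length of its answers is assumed to be polynomial in $k$, the encoding length of $z$, and the input size. The input size includes $n$, $m$, and the encoding length of the shares.

\begin{theorem}\label{T_main}
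Let $u_1,\ldots,u_n\colon\Xcal\to[0,\infty)$ be concave and nondecreasing, and given by evaluation oracles. For every rational $\varepsilon\in(0,1]$, a deterministic algorithm finds an allocation in the $(1.04+\varepsilon)$-core in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{theorem}

The algorithm calls two subroutines, each of which solves a convex problem for a single agent to a rational accuracy $\delta\in(0,1]$.
\begin{itemize}
\item \emph{Tangent.} Given a rational $x\in\Xcal$ with positive coordinates, return a rational majorant $(c,g)$ of $u_i$ such that $c+g\cdot x\le(1+\delta)u_i(x)$.
\item \emph{Demand.} Given a rational $p_i\in[0,2]^m$, return a rational $y\in\Xcal$ with $p_i\cdot y\le B_i$ and a rational $W\le u_i(y)$, such that $u_i(z)\le(1+\delta)W$ for all $z\in\Xcal$ with $p_i\cdot z\le B_i$.
\end{itemize}
Appendix~\ref{app_oracles} implements both from the evaluation oracles, in time polynomial in the encoding length of the data. In concrete models they are often immediate.

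\begin{example}
Let $u_i(x)=\min_k(c_{ik}+g_{ik}\cdot x)$ be piecewise linear, with an explicit list of nonnegative rational coefficients. Then \emph{Tangent} returns a piece that attains the minimum, and \emph{Demand} is a linear program.
\end{example}

We use the central-cut ellipsoid method in the following form; see \citet[Theorem~3.2.1 and its proof]{GLS1988}.

\begin{lemma}\label{L_ellipsoid}
Let $K\subset[0,2]^N$ be a closed convex set containing a cube of side $\gamma\in(0,1)$. Consider a routine that, given a rational $w\in\R^N$, either halts or returns a rational vector $a\ne0$ with $a\cdot w'\ge a\cdot w$ for all $w'\in K$. Given $N$ and $\gamma$, the ellipsoid method finds a point at which the routine halts. The number of calls and the encoding lengths of the query points are polynomial in $N$ and $\log(1/\gamma)$. The remaining work is polynomial in these quantities and the encoding lengths of the returned vectors.
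\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Let $\delta$ be the largest power of two not exceeding $\varepsilon/16$, and put $\gamma=\delta/(2(m+n))$ and $N=m(n+1)$. Consider the polytope
\[
Q=\Bigl\{(x,p)\colon\ x\ge\gamma\one,\ \ |x|\le1+\delta,\ \ p_1,\ldots,p_n\ge0,\ \ \sum_ip_i\le(1+\delta)\one\Bigr\}\subset[0,2]^N.
\]
Let $K$ be the set of points of $Q$ that satisfy every cut of every agent. It is closed and convex. The coefficients of $x$ and $p$ in \eqref{eq_cut} are nonnegative, so a cut remains satisfied when coordinates are increased. With $(x^*,p^*)$ from Theorem~\ref{T_consistent}, it follows that $K$ contains the cube $(x^*,p^*)+[\gamma,2\gamma]^N$.

We apply Lemma~\ref{L_ellipsoid} with the following routine, called at a rational point $(x,p)$.
\begin{enumerate}
\item If $(x,p)\notin Q$, return the inward normal of a violated constraint of $Q$.
\item Otherwise put $\hat x=x/(1+\delta)\in\Xcal$. For each agent $i$, call \emph{Tangent} at $\hat x$ to get $(c_i,g_i)$, and call \emph{Demand} at $p_i$ to get $(y_i,W_i)$. Put $V_i=c_i+g_i\cdot x$.
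\item If $W_i\ge\alpha V_i$ for some $i$, return the coefficient vector of the cut \eqref{eq_cut} with data $c_i,g_i,V_i,y_i$. Otherwise halt and output $\hat x$.
\end{enumerate}

Let us check that the third step meets the requirements of the lemma. We have $V_i\ge c_i$ and $V_i\ge u_i(\hat x)>0$, and $u_i(y_i)\ge W_i\ge\alpha V_i$. The data therefore define a cut in the sense of Definition~\ref{D_cut}, with rational coefficients. Its left-hand side is at least one on $K$. At the query point its second term vanishes, so the left-hand side equals $p_i\cdot y_i/B_i\le1$. Finally, $u_i(0)\le c_i\le V_i<u_i(y_i)$ shows that $y_i\ne0$, so the coefficient vector is nonzero.

The routine therefore halts after polynomially many calls, at a point $(x,p)\in Q$ with $W_i<\alpha V_i$ for all $i$. At this point $\hat p=p/(1+\delta)$ is a price system, and
\[
V_i\le(1+\delta)(c_i+g_i\cdot\hat x)\le(1+\delta)^2u_i(\hat x).
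\]
If $z\in\Xcal$ satisfies $\hat p_i\cdot z\le B_i$, then $z/(1+\delta)$ costs at most $B_i$ at the prices $p_i$. By \eqref{eq_scaling},
\[
u_i(z)\le(1+\delta)\,u_i\Bigl(\frac z{1+\delta}\Bigr)\le(1+\delta)^2W_i\le\alpha(1+\delta)^4u_i(\hat x).
\]
Since $\alpha(1+\delta)^4\le\alpha(1+15\delta)\le1.04+\varepsilon$, Lemma~\ref{L_prices} shows that $\hat x$ is in the $(1.04+\varepsilon)$-core.
\end{proof}

\begin{remark}
The prices $\hat p$ certify the guarantee through $n$ concave maximization problems, one per agent, so no enumeration of coalitions is needed to check the output. We do not assert that $\hat p_i\cdot\hat x\le B_i$ for every $i$. That condition is part of the definition of a Lindahl equilibrium but plays no role in Lemma~\ref{L_prices}.
\end{remark}

\section{Beyond monotonicity: the robust core}\label{S_robust}

When the outcome is a probability distribution, the utilities are naturally defined only on the simplex $\Delta=\{x\in\R^m_+\colon|x|=1\}$, and no monotonicity is assumed. Following \cite{PV2026}, a nonempty coalition $S$ \emph{robustly $\beta$-blocks} $x\in\Delta$ if there is $z\in\Delta$ such that
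\[
u_i\bigl(B(S)z+(1-B(S))q\bigr)>\beta u_i(x)\quad\text{for all $i\in S$ and all $q\in\Delta$.}
\]
In words, the coalition gains however the other agents spend their share. The \emph{$\beta$-robust core} consists of the points of $\Delta$ that no coalition robustly $\beta$-blocks. \cite{PV2026} show that the robust core reduces to the ordinary core with no loss in the factor. We include a short proof of this reduction.

\begin{corollary}
Let $u_1,\ldots,u_n\colon\Delta\to[0,\infty)$ be concave and given by evaluation oracles. A point of the $(1.04+\varepsilon)$-robust core can be found in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{corollary}

\begin{proof}
For $y\in\Xcal$ define
\[
\tilde u_i(y)=\min_ju_i\bigl(y+(1-|y|)\unit_j\bigr)=\min\{u_i(w)\colon w\in\Delta,\ w\ge y\}.
\]
The two expressions agree because a concave function on a polytope attains its minimum at a vertex. The first shows that $\tilde u_i$ is nonnegative and concave, and that it can be evaluated with $m$ oracle calls. The second shows that it is nondecreasing.

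Put $\beta=1.04+\varepsilon$. Use Theorem~\ref{T_main} to find $\hat x$ in the $\beta$-core for $\tilde u_1,\ldots,\tilde u_n$, and choose $x\in\Delta$ with $x\ge\hat x$. If $S$ robustly $\beta$-blocked $x$ through $z$, we would have $\tilde u_i(B(S)z)>\beta u_i(x)\ge\beta\tilde u_i(\hat x)$ for all $i\in S$. This contradicts the choice of $\hat x$.
\end{proof}

\section{Summary}\label{S_summary}

For divisible public goods with arbitrary nonnegative, nondecreasing, concave utilities, the core can be approximated within $1.04+\varepsilon$ in polynomial time. The same holds for the robust core without monotonicity. The proof associates a linear inequality with each large affordable improvement and shows by duality that these inequalities have a common solution.

Two questions remain. The first is the exact approximation threshold. Remark~\ref{R_limit} shows that Theorem~\ref{T_duality} cannot give a factor of $1.025$ or less, but it says nothing about other algorithms. The second is whether the same factor can be achieved by a rule with a direct economic description, as the factor $2$ is achieved by maximizing Nash welfare.

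\appendix

\section{Tangents and demands from evaluations}\label{app_oracles}

A \emph{weak membership oracle} for a convex body $H$ takes a rational point $w$ and a rational $\eta>0$. It correctly asserts either that $w$ is within distance $\eta$ of $H$, or that the ball of radius $\eta$ around $w$ is not contained in $H$. Suppose $H$ has such an oracle, contains a known ball, and is contained in a known ball. By \citet[Sections~4.3 and~4.4]{GLS1988}, the following tasks can then be done deterministically, in time polynomial in the dimension and the encoding length of the data, including $\eta$.
\begin{enumerate}
\item[(a)] Given a rational vector $a$, find a rational $w$ within distance $\eta$ of $H$ such that $a\cdot w\ge\max_{w'\in H}a\cdot w'-\eta$.
\item[(b)] Given a rational $w$ at distance more than $\eta$ from $H$, find a rational $a$ with $\|a\|_\infty=1$ such that $a\cdot w'\le a\cdot w+\eta$ for all $w'\in H$.
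\end{enumerate}
The cited results restrict $w'$ to points at depth at least $\eta$ in $H$. The known inner ball allows this restriction to be removed by using polynomially many more bits of accuracy.

\begin{lemma}
The subroutines Tangent and Demand can be implemented in polynomial time from the evaluation oracles.
\end{lemma}

\begin{proof}
We drop the index $i$. Put $x^\circ=\one/(2m)$. After one oracle call we may rescale $u$ so that $1\le u(x^\circ)\le2$. Since $z/(2m)\le x^\circ$ for all $z\in\Xcal$, \eqref{eq_scaling} gives $0\le u\le4m$ on $\Xcal$.

Let $D$ be a rational polytope with $b\Xcal\subset D\subset\Xcal$ for some rational $b\in(0,1]$. It contains the ball of radius $b/(2m)$ around $bx^\circ$. For $\theta\in(0,1/2]$ put $D_\theta=(1-\theta)D+\theta bx^\circ$. A ball of radius $\theta b/(4m)$ lies in $D_{\theta/2}$ if its center is in $D_\theta$, and lies in $D$ if its center is in $D_{\theta/2}$. By concavity, $u$ is therefore Lipschitz on $D_{\theta/2}$ with constant $L=16m^2/(\theta b)$. The convex body
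\[
H=\{(z,t)\colon z\in D_\theta,\ -1\le t\le u(z)\}
\]
has known inner and outer balls. All points of $D_\theta$ have positive coordinates, so the evaluation oracle provides a weak membership oracle for $H$.

\smallskip\noindent
\emph{Demand.} Take $D=\{z\in\Xcal\colon p\cdot z\le B\}$, $b=B/2$, $\theta=\delta/4$, and $\eta=\the b/(L+2)$. Let $M=\sup_Du$. Then $M\ge u(bx^\circ)\ge b$, and concavity gives $\max_{D_\theta}u\ge(1-\theta)M$. Apply (a) to the last coordinate to obtain a point $(y,t)$, and put $W=t-(L+1)\eta$. Since $\eta\le\theta b/(4m)$, we have $y\in D_{\theta/2}\subset D$, and the Lipschitz bound gives $u(y)\ge W$. Moreover,
\[
W\ge(1-\theta)M-(L+2)\eta\ge(1-\delta/2)M\ge\frac M{1+\delta}.
\]

\smallskip\noindent
\emph{Tangent.} Let $\xi=\min_jx_j$. Then $u(x)\ge u(\xi x^\circ)\ge\xi$. Take $D=\Xcal$ and $b=1$, and put
\[
\theta=\frac{\delta\xi}{14m},\qquad r=\frac\theta{2m},\qquad\eta=\frac{\theta^2r}{10m(L+1)},\qquad\bar x=(1-2\theta)x+2\theta x^\circ.
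\]
The ball of radius $r$ around $\bar x$ lies in $D_\theta$. Compute a rational $\bar t$ with $u(\bar x)+\theta^2\le\bar t\le u(\bar x)+2\theta^2$. The distance from $(\bar x,\bar t)$ to $H$ is at least $\theta^2/(L+1)>\eta$. By (b) we obtain $(a,a_0)\in\R^m\times\R$ of maximum norm one such that
\[
a\cdot z+a_0t\le a\cdot\bar x+a_0\bar t+\eta,\qquad(z,t)\in H.
\]
Testing with $(\bar x\pm r\unit_j,0)$ gives $r\|a\|_\infty\le a_0\bar t+\eta$. This excludes $a_0=-1$, because $\bar t>\eta$. Hence either $a_0=1$, or $\|a\|_\infty=1$ and $a_0\ge(r-\eta)/\bar t$. As $\bar t\le5m$ and $\eta\le r/2$, in both cases $a_0\ge r/(10m)$. The affine function
\[
\ell_0(z)=\bar t+\frac{\eta-a\cdot(z-\bar x)}{a_0}
\]
therefore dominates $u$ on $D_\theta$ and satisfies $\ell_0(\bar x)\le u(\bar x)+3\theta^2$. By monotonicity, $\ell_0(\bar x+r\unit_j)\ge u(\bar x)$, so each slope of $\ell_0$ is at least $-3\theta^2/r=-6m\theta$. Define
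\[
\ell(z)=\frac{\ell_0\bigl((1-\theta)z+\theta x^\circ\bigr)}{1-\theta}+6m\theta\,\one\cdot z.
\]
This function has nonnegative slopes and dominates $u$ on $\Xcal$, by concavity and nonnegativity of $u$. In particular $\ell(0)\ge0$, so its coefficients form a majorant.

It remains to bound $\ell(x)$. The point $\bar x$ is a convex combination of $(1-\theta)x+\theta x^\circ$, with weight $(1-2\theta)/(1-\theta)$, and of $x^\circ$, where $\ell_0$ is nonnegative. Thus $\ell(x)\le\ell_0(\bar x)/(1-2\theta)+6m\theta$. Put $\sigma=\theta/\xi$, so that $\theta\le\sigma\le1/14$ and $\theta\le\sigma u(x)$. Since $\bar x\le(1+\sigma)x$, \eqref{eq_scaling} gives $u(\bar x)\le(1+\sigma)u(x)$, and hence $\ell_0(\bar x)\le(1+2\sigma)u(x)$. We conclude that
\[
\ell(x)\le\bigl((1+2\sigma)(1+4\sigma)+6m\sigma\bigr)u(x)\le(1+14m\sigma)u(x)=(1+\delta)u(x).\qedhere
\]
\end{proof}

\end{document}
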